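# A Tangential, Pressure-Robust Cut Finite Element Method for Darcy, Navier–Stokes and Euler Flow on Evolving Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a space-time cut finite element method for incompressible flow on a closed moving surface of arbitrary genus. The velocity is the rotated trace of a curl-free finite element field on a fixed tetrahedral mesh, plus a potential part obtained from a Darcy problem. It is exactly tangential to the discrete surface, exactly divergence free in the absence of sources, and unaffected by gradient forces. Velocity and geometry have the same polynomial degree $k\ge1$, and neither a tangential penalty nor a curvature approximation is used. For the nonlinear, fully discrete scheme we prove a velocity error bound of order $h^{k+1/2}+\nu^{1/2}h^k$. The constant is independent of the viscosity $\nu\in[0,1]$, of the pressure, and of how the surface cuts the mesh.

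## 1. Introduction

### 1.1. Background and Earlier Work

Cut, or trace, finite element methods solve surface equations with finite element functions from a mesh of the surrounding space [1]. Penalties on normal derivatives and on jumps across faces make them insensitive to small cuts [2, 3, 4]. Hansbo, Larson and Massing [5] extended the approach to tangential vector fields in their study of the surface Darcy problem. Since the usual mixed elements are not at hand on a cut surface, they used three-dimensional velocities and imposed tangentiality and mass balance weakly.

Unfitted methods for viscous flow follow the same design. They cover the surface Stokes problem [6, 7] and the tangential Navier–Stokes equations on evolving surfaces [8, 9]. These methods penalize the normal velocity, and their optimal error bounds require a normal more accurate than that of the discrete surface. The bounds hold for fixed viscosity and involve the pressure. Stream function trace methods avoid the constraints, but their analysis [10] concerns Stokes flow on a fixed, simply connected surface and uses an approximate Gauss curvature. The difficulty of obtaining $H(\mathrm{div})$ spaces by restriction is discussed in [11].

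On fitted triangulations, exactly tangential elements are available [12, 13, 14], and divergence-free methods are under active development [15, 16, 17, 18]. There too the geometric approximation interferes with pressure robustness, see [16, Remark 5.6].

In flat domains with fitted meshes, stabilized methods of degree $k$ converge with order $k+\frac12$ uniformly for small viscosity [19, 20]. We know of no such result on an approximated surface, fitted or unfitted. One obstacle is that a surface of degree $k$ perturbs the covariant derivative by $O(h^k)$, which is larger than the desired error.

### 1.2. New Contributions

We give one method for the Darcy, Stokes, Navier–Stokes and Euler regimes. The main result, Theorem 5.3, is the estimate
$$
\max_i\|u(t_i)-\hat u_h^i\|_{L^2}+\nu^{1/2}\|D(u-\hat u_h)\|_{L^2(L^2)}\le C\,(h^{k+1/2}+\nu^{1/2}h^k),
$$
where $D$ is the strain rate and $\hat u_h$ is the discrete velocity mapped to the exact surface. It holds for every genus and every $k\ge1$, including piecewise planar surfaces. The constant depends on the solution only through a Sobolev norm of the velocity.

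The proof rests on three observations.

1. Rotated traces of curl-free fields are exactly tangential and divergence free on any cut surface, and they approximate harmonic fields too. No inf-sup condition is needed, and the active mesh need not have the topology of the surface.
2. If inertia is written as transport of circulation, the metric enters only through the momentum, where its error is $O(h^{k+1})$. A Darcy projection makes this error almost orthogonal to the test space, so no order is lost on differentiating it.
3. A normal gradient stabilization that is consistent to order $k+1$ is too weak to control the normal component uniformly. It nevertheless controls every quantity that occurs in the analysis.

Several ingredients are borrowed. The circulation form is related to [21], and the combination of an $L^2$ projection with nodal averaging comes from [19]. We use the stabilizations of [2, 3, 4], with the face term in the form of [22], and the nonsymmetric viscous form of [23]. Space-time traces were introduced in [24], and exponential weights for discontinuous Galerkin time stepping appear in [25].

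The surface motion is prescribed, and integrals are assumed to be computed exactly. The pressure is eliminated and is not approximated. For fixed $\nu>0$ we obtain the optimal order in the energy norm, but do not prove order $k+1$ in $L^2$. No numerical experiments are reported.

### 1.3. Outline

Section 2 states the problem and Section 3 the method. Section 4 contains the geometric, inverse, transport and projection estimates. The error estimates are proved in Section 5.

## 2. The Flow Problem on an Evolving Surface

### 2.1. The Continuous Surface

Let $\phi$ be smooth. For $0\le t\le t_*$, let $\Gamma(t)=\{\phi(\cdot,t)=0\}\subset\mathbb R^3$ be a closed connected surface on which $\nabla\phi\ne0$. Write $\mathcal S=\bigcup_t\Gamma(t)\times\{t\}$, and near $\mathcal S$ set $n=\nabla\phi/|\nabla\phi|$ and $P=I-n\otimes n$.

Let $\Phi_t(y,s)$, $y\in\Gamma(t)$, be the flow of $\nabla\phi/|\nabla\phi|^2$, so that $\phi(\Phi_t(y,s),t)=s$. The relation $\pi_t(\Phi_t(y,s))=y$ defines a smooth projection of a neighborhood onto $\Gamma(t)$.

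For a tangential field $u$ we write $\nabla_uu$ for the covariant derivative, $D(u)=\operatorname{sym}(P\nabla u\,P)$, and $\operatorname{rot}u=n\cdot\operatorname{curl}u$.

A *velocity of the surface* is a smooth field $\mathbf w$ with $\partial_t\phi+\mathbf w\cdot\nabla\phi=0$ on $\mathcal S$. The associated Lie derivative is
$$
\mathcal L_{\mathbf w}u=P(\partial_tu+(\mathbf w\cdot\nabla)u)+\textstyle\sum_ju_j\nabla_\Gamma\mathbf w_j .
$$
In coordinates moving with $\mathbf w$, it is the time derivative of the covariant components of $u$. If $w$ is a velocity of the surface, then so is $w+u$, and
$$
\mathcal L_{w+u}u=\mathcal L_wu+\nabla_uu+\tfrac12\nabla_\Gamma|u|^2. \tag{2.1}
$$

### 2.2. The Surface Navier–Stokes Problem

We are given a velocity $w$ of the surface, a friction coefficient $\beta$, a force $f$, a source $g$ with $\int_{\Gamma(t)}g=0$, and an initial field $u_0$. All are smooth and defined in a neighborhood of the surface. For $0\le\nu\le1$ we seek a tangential $u$ and a pressure $p$ with
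$$
\begin{aligned}
\mathcal L_wu+\nabla_uu+\beta u-2\nu P\operatorname{div}_\Gamma D(u)+\nabla_\Gamma p&=Pf,\\
\operatorname{div}_\Gamma u&=g,
\end{aligned}\tag{2.2}
$$
and $u(0)=Pu_0$.

If $w$ is normal, $\beta=0$ and $g=-\operatorname{div}_\Gamma w$, these are the tangential Navier–Stokes equations of [8, 9]. The case $\nu=0$ gives the Euler equations. Dropping inertia as well and taking $\beta=1$ gives the Darcy problem of [5].

### 2.3. The Weak Formulation

We split
$$
u=-\nabla_\Gamma\theta+z,\qquad-\Delta_\Gamma\theta=g,\qquad\operatorname{div}_\Gamma z=0 .
$$
If $\xi$ is a curl-free field near the surface, then $v=n\times\xi$ is tangential and divergence free. Testing (2.2) with $v$ gives
$$
\frac d{dt}\int_{\Gamma(t)}u\cdot v+\int_{\Gamma(t)}\Bigl(-u\cdot(n\times\partial_t\xi)+(\operatorname{rot}u)\,(w+u)\cdot\xi+\beta u\cdot v+2\nu D(u):D(v)\Bigr)=\int_{\Gamma(t)}f\cdot v .
$$
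This identity motivates the method. The version needed in the analysis is derived in (5.4).

## 3. The Cut Finite Element Method

### 3.1. The Discrete Surface and Active Background Mesh

Fix a conforming, quasi-uniform, shape regular mesh of closed tetrahedra of diameter at most $h$, covering a neighborhood of all $\Gamma(t)$. Let $t_i=i\Delta t$ partition $[0,t_*]$, with $\Delta t\simeq h$.

The discrete level set function $\phi_h$ is continuous near $\mathcal S$. On each $T\times(t_{i-1},t_i)$ it is a polynomial of degree at most $k$ in $x$ and in $t$, with
$$
|\nabla_{x,t}^j(\phi-\phi_h)|\lesssim h^{k+1-j},\qquad j=0,1,2. \tag{3.1}
$$
The nodal interpolant is an example. Its zero sets are $\Gamma_h(t)$ and $\mathcal S_h$, and we put
$$
n_h=\frac{\nabla\phi_h}{|\nabla\phi_h|},\qquad P_h=I-n_h\otimes n_h,\qquad w_h=w-\frac{\partial_t\phi_h+w\cdot\nabla\phi_h}{|\nabla\phi_h|}\,n_h .
$$

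We now fix a slab $I=(t_{i-1},t_i)$ and suppress its index. The active mesh $\mathcal T_h$ consists of the elements that meet $\Gamma_h(t)$ for some $t\in\bar I$. Their union is $N_h$.

Assign each open face, edge and vertex to one element containing it. The *cell* $K_T$ is the part of $\mathcal S_h$, for $t\in\bar I$, assigned to $T$. Cells are semialgebraic, so they have piecewise smooth boundaries up to null sets [26], and Green's formula applies to them. At each time, the boundary of a cell lies on boundedly many plane algebraic curves of degree at most $k$. By Crofton's formula its length is $\lesssim h$. We assume no transversality between surface and mesh.

Let $\mathcal E(t)$ be the union of the curves separating two cells. On $\mathcal E$, let $\mu^\pm$ be the outward conormals and $\tau^\pm=n_h^\pm\times\mu^\pm$, so that $\tau^-=-\tau^+$. For a tangential field $a$, a scalar $b$ and a tensor $D$, set
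$$
[a]=\sum_\pm a^\pm\cdot\tau^\pm,\qquad\{b\}=\tfrac12\sum_\pm b^\pm,\qquad\{D\}=\tfrac12\sum_\pm\tau^\pm\cdot D^\pm\mu^\pm .
$$
The operators $\nabla_{\Gamma_h}$, $D_h$ and $\operatorname{rot}_h$ act cellwise on $\Gamma_h(t)$.

### 3.2. The Stabilized Method

Let $\mathcal Q_h$ consist of the continuous piecewise polynomials of degree $k+1$ on $\mathcal T_h$, with coefficients of degree $k$ in $t$. Let $\Sigma_h$ be the curl-free Nédélec fields of degree $k$, again with coefficients of degree $k$ in $t$. Thus $\xi(t)|_T\in\nabla P_{k+1}(T)$, and tangential components agree on common edges and faces. Clearly $\nabla\mathcal Q_h\subset\Sigma_h$. For $\xi\in\Sigma_h$ we always write
$$
v=n_h\times\xi,\qquad\dot v=n_h\times\partial_t\xi\qquad\text{on }\Gamma_h(t).
$$

All elements containing a given point of $\Gamma_h(t)$ are active, and they form a star-shaped neighborhood of that point. There $\xi=\nabla\Psi$ with $\Psi$ continuous and piecewise polynomial. So $v$ is locally the rotated surface gradient of a Lipschitz function, and therefore
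$$
\int_{\Gamma_h(t)}v\cdot\nabla_{\Gamma_h}q=0\qquad\text{for all Lipschitz }q. \tag{3.2}
$$

Choose $0\le\lambda\le1/\Delta t$ and define the weighted time average
$$
\langle G\rangle=\frac1{\Delta t}\int_IG(t)\,e^{-\lambda(t-t_{i-1})}\,dt .
$$
We write $(a,b)=\langle\int_{\Gamma_h(t)}a\cdot b\rangle$ and $\|a\|^2=(a,a)$. A subscript $\Gamma$, $\mathcal E$, $T$ or $N_h$ changes the spatial domain. A subscript $t$ denotes the integral over $\Gamma_h(t)$ at that single time.

Let $\xi_T$ be the polynomial that agrees with $\xi$ on $T\times I$. The forms of the method are
$$
\begin{aligned}
s_h(\sigma,\xi)&=h\,(n_h\cdot\sigma,n_h\cdot\xi)_{N_h}+h^{-1}\sum_{T,T'}(\sigma_T-\sigma_{T'},\xi_T-\xi_{T'})_{T\cup T'},\\
m_h(\sigma,\xi)&=(n_h\times\sigma,n_h\times\xi)+s_h(\sigma,\xi),\\
A_h(a,v)&=(D_ha,D_hv)-(\{D_ha\},[v])_{\mathcal E}+(\{D_hv\},[a])_{\mathcal E},\\
\omega_h(a;b)&=(\operatorname{rot}_ha,b)-([a],\{b\})_{\mathcal E}.
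\end{aligned}
$$
The sum runs over pairs of active elements sharing a face. Green's formula on the cells gives
$$
\omega_h(a;b)=-(a,n_h\times\nabla_{\Gamma_h}b)+(\{a\cdot\tau^+\},b^+-b^-)_{\mathcal E}. \tag{3.3}
$$

On each slab the method has two steps. First, find $\theta_h\in\mathcal Q_h$, up to a function of time, with
$$
m_h(\nabla\theta_h,\nabla q)=(g-\bar g_h,q)\qquad\forall q\in\mathcal Q_h, \tag{3.4}
$$
where $\bar g_h(t)$ is the mean of $g$ on $\Gamma_h(t)$. Second, find
$$
u_h=-\nabla_{\Gamma_h}\theta_h+n_h\times\sigma_h,\qquad\sigma_h\in\Sigma_h,
$$
such that for all $\xi\in\Sigma_h$
$$
e^{-\lambda\Delta t}(u_h,v)_{t_i}+\Delta t\,B_h(u_h;\xi)=(u_h^{i-1},v)_{t_{i-1}}+\Delta t\,(f,v). \tag{3.5}
$$
Here $u_h^0=u_0$, $u_h^i=u_h(t_i^-)$, $\kappa=h^{-1}+\nu h^{-2}$, and
$$
B_h(u_h;\xi)=(u_h,(\lambda+\beta)v-\dot v)+\omega_h(u_h;(w_h+u_h)\cdot\xi)+2\nu A_h(u_h,v)+\kappa\,s_h(\sigma_h,\xi).
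$$

**Remark 3.1.** The velocity $u_h$ is tangent to $\Gamma_h$. If $g=0$, then by (3.2) it is divergence free, with continuous conormal flux. Also by (3.2), adding a gradient to $f$ does not change the discrete problem. On a fixed surface with $w=0$, the only geometric input is $\phi_h$. On a moving surface, $w$ is a datum like $f$ and $g$.

**Remark 3.2.** In space, $\Sigma_h$ is spanned by gradients of Lagrange basis functions and by lowest order curl-free edge fields, one for each handle of $N_h$. The active mesh may have handles that the surface lacks. This plays no role in the analysis.

## 4. Preliminaries

From now on $(u,p)$ is a smooth solution of (2.2), and $h$ is small. Hidden constants may depend on:

- $k$, the mesh regularity, the ratio $\Delta t/h$, and the constants in (3.1);
- $t_*$, $\phi$, $w$, $\beta$ and $g$;
- maximum norm bounds for $\operatorname{curl}f$ and $\operatorname{curl}u_0$;
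- $\|u\|_{W^{k+1,\infty}(\mathcal S)}$.

They do not depend on $\nu$, $\lambda$, $p$, or the position of the surface in the mesh.

### 4.1. Discrete Norms

Let $|\cdot|_s$ and $\|\cdot\|_m$ be induced by $s_h$ and $m_h$, and define
$$
\eta(\xi)=|\xi|_s+h\|v\|,\qquad\|a\|_*^2=\sum_{T\in\mathcal T_h}h^2\sup_{K_T}|a|^2,\qquad\|a\|_{1,*}=\|a\|_*+h\|\nabla_{\Gamma_h}a\|_* .
$$
There are $O(h^{-2})$ cells, each with area $\lesssim h^2$ and perimeter $\lesssim h$ at every time. Hence $\|1\|_*\lesssim1$, and for $t\in\bar I$,
$$
\|a\|+\|a\|_t+h\sup|a|\lesssim\|a\|_*,\qquad|(a,b)_{\mathcal E}|\lesssim h^{-1}\|a\|_*\|b\|_* . \tag{4.1}
$$
In particular,
$$
|\omega_h(a;b)|\lesssim h^{-1}\|a\|_{1,*}\|b\|_* . \tag{4.2}
$$

### 4.2. Geometric Estimates

By (3.1), the function $s\mapsto\phi_h(\Phi_t(y,s),t)$ has slope $1+O(h^k)$. It therefore has one zero $r(y,t)$, and
$$
X_t(y)=\Phi_t(y,r(y,t))
$$
is a bi-Lipschitz map of $\Gamma(t)$ onto $\Gamma_h(t)$. We use it to identify functions, cells and norms on the two surfaces.

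Let $F=dX_t$, $G=F^TF$ and $J=\sqrt{\det G}$, the determinant being taken on the tangent plane. The Piola image of a tangential field $a$ on $\Gamma_h$ is $\hat a=JF^{-1}a$. Then
$$
(a,v)=(F^Ta,\hat v)_\Gamma,\qquad F^Ta=J^{-1}G\hat a,\qquad\hat v=n\times F^T\xi . \tag{4.3}
$$
In particular $\hat v$ is divergence free on $\Gamma(t)$. For a velocity $\mathbf w$ of the surface, let $W[\mathbf w]$ be the derivative of $X$ along its trajectories.

**Lemma 4.1.** *On each cell,*
$$
|r|+h|\nabla_{\mathcal S}r|+h^2|\nabla_{\mathcal S}^2r|\lesssim h^{k+1}, \tag{4.4}
$$
$$
|F-P|\lesssim h^k,\qquad|\nabla_\Gamma F|\lesssim1,\qquad|G-P|+h|\nabla_\Gamma(G-P)|\lesssim h^{k+1}, \tag{4.5}
$$
$$
|F^T(D_ha)F-D(\hat a)|\lesssim h^k(|\hat a|+h|\nabla_\Gamma\hat a|), \tag{4.6}
$$
$$
|w_h-w|\lesssim h^k,\qquad|w_h-W[w]|\lesssim h^{k+1}. \tag{4.7}
$$
*Moreover, for every smooth ambient field $f$ there is a Lipschitz function $\varrho$ with*
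$$
|F^T(f\circ X)-Pf-\nabla_\Gamma\varrho|\lesssim h^{k+1}\|\operatorname{curl}f\|_\infty . \tag{4.8}
$$

*Proof.* Differentiating $r=(\phi-\phi_h)(\Phi_t(y,r),t)$ and using (3.1) gives (4.4) and the bounds for $F$. Since $\partial_s\Phi$ is orthogonal to the level sets of $\phi$,
$$
G=G_0(y,t,r)+|\nabla\phi|^{-2}\,\nabla_\Gamma r\otimes\nabla_\Gamma r, \tag{4.9}
$$
with $G_0$ smooth and $G_0(y,t,0)=P$. As $2k\ge k+1$, (4.5) follows.

The strain rate is half the Lie derivative of the metric. So $2F^T(D_ha)F$ is the Lie derivative of the metric $G$ along $J^{-1}\hat a$, and (4.5) gives (4.6).

The first bound in (4.7) follows from (3.1). Differentiating $\phi_h(X,t)=0$ shows that $W[w]$ and $w_h$ have the same $n_h$ component. Hence $w_h-W[w]=P_h(w\circ X-W[w])$. Now
$$
W[w]=w+O(|r|)+\dot r\,\partial_s\Phi,\qquad|\dot r|+|P_h\partial_s\Phi|\lesssim h^k,
$$
where $\dot r$ is the derivative of $r$ along the trajectories. This gives the second bound.

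Finally, with $X_\vartheta=\Phi_t(y,\vartheta r)$,
$$
\partial_\vartheta\bigl(dX_\vartheta^Tf(X_\vartheta)\bigr)=\nabla_\Gamma\bigl(f\cdot\partial_\vartheta X_\vartheta\bigr)+dX_\vartheta^T\bigl(\operatorname{curl}f\times\partial_\vartheta X_\vartheta\bigr).
$$
Integrating over $0\le\vartheta\le1$ and using $|\partial_\vartheta X_\vartheta|\lesssim h^{k+1}$ proves (4.8). ∎

### 4.3. Inverse Inequalities

For $T\in\mathcal T_h$ choose $y_T\in\Gamma(t_i)$ within distance $Ch$ of $T$. Let $S_T$ be the image under $X$ of
$$
\{(y,t)\in\mathcal S:\ t\in\bar I,\ |y-y_T|\le Rh\}.
$$
We fix $R$ so large that $S_T$ is connected, contains $K_T$, and meets every active element within distance $2h$ of $T$.

Let $\mathcal P_T$ be the set of elements that $S_T$ meets. The elements containing any one point of $\Gamma_h(t)$ form a face-connected neighborhood of it, so $\mathcal P_T$ is face-connected. These patches have bounded cardinality and bounded overlap.

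Let $\Omega_T$ be the product of $\bar I$ with a ball of radius $Ch$ about $y_T$ that contains the patch. Define
$$
\ell_T=\sup_{\Omega_T}|\xi_T|,\qquad d_T=\max_{T'\in\mathcal P_T}\sup_{\Omega_T}|\xi_{T'}-\xi_T|,\qquad\rho_T=d_T+h\ell_T .
$$
Summing differences along chains of faces, and using equivalence of norms for polynomials, we obtain
$$
\sum_Th^2d_T^2\lesssim|\xi|_s^2 . \tag{4.10}
$$

**Lemma 4.2.** *For $\xi\in\Sigma_h$,*
$$
\sum_Th^2\rho_T^2\lesssim\eta(\xi)^2, \tag{4.11}
$$
$$
\|v\|_{1,*}\lesssim\|\xi\|_m,\qquad\|D_hv\|_*\lesssim\|D_hv\|+h^{-1}\eta(\xi),\qquad\|[v]\|_*\lesssim\eta(\xi). \tag{4.12}
$$
*In particular, $m_h$ is an inner product on $\Sigma_h$.*

*Proof.* Let $n_T=n(y_T,t_i)$, and let $\Pi$ be the tangent hyperplane of $\mathcal S$ at $(y_T,t_i)$, intersected with $\Omega_T$. On the patch, $|n_h-n_T|\lesssim h$ and, elementwise, $|\nabla n_h|\lesssim1$.

Projection along $n_T$ maps $S_T$ into $\Pi$. It is bi-Lipschitz, moves points by $O(h^2)$, and its image contains a ball of radius $ch$. We use it to regard the polynomial $\mathsf v=(n_T\times\xi_T)|_\Pi$ and its derivatives as functions on $S_T$. Since $|\nabla^j\xi_T|\lesssim h^{-j}\ell_T$,
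$$
|v-\mathsf v|+h|\nabla_{\Gamma_h}v-\nabla\mathsf v|\lesssim\rho_T\qquad\text{on }S_T . \tag{4.13}
$$
Equivalence of norms for the polynomials $\mathsf v$ and $D(\mathsf v)$ then gives
$$
h\sup_\Pi|\mathsf v|\lesssim\|v\|_{S_T}+h\rho_T,\qquad h\sup_\Pi|D(\mathsf v)|\lesssim\|D_hv\|_{S_T}+\rho_T . \tag{4.14}
$$

Because $\xi_T$ is curl free,
$$
(n_T\cdot\nabla)(n_T\times\xi_T)=n_T\times\nabla(n_T\cdot\xi_T).
$$
Integrating in the direction $n_T$ from $\Pi$ and using an inverse inequality, we find
$$
\ell_T\lesssim\sup_\Pi|\mathsf v|+\sup_{T\times I}|n_T\cdot\xi_T|\lesssim h^{-1}\|v\|_{S_T}+h^{-3/2}\|n_h\cdot\xi\|_T+d_T+h\ell_T .
$$
The last term is absorbed for small $h$. Multiply by $h^2$, square, sum over $T$, and use (4.10). This proves (4.11).

The first two bounds in (4.12) follow from (4.13), (4.14), (4.11) and $h\sup|\nabla\mathsf v|\lesssim\sup|\mathsf v|$. Since $\mathsf v$ is continuous and $\tau^-=-\tau^+$, (4.13) also gives $|[v]|\lesssim\rho_T$, which proves the third. ∎

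### 4.4. Transport Identities

The kinks of $\Gamma_h(t)$ move relative to the fluid, and their speed is unbounded where the surface is tangent to a mesh face. The next lemma shows that $\omega_h$ accounts for this motion.

**Lemma 4.3.** *Let $W=W[w+u]$, $\xi\in\Sigma_h$, and let $a$ be a smooth tangential field on $\mathcal S$. Then $\int_{\Gamma(t)}a\cdot\hat v$ and $\|v\|_t^2$ are Lipschitz on $\bar I$, and*
$$
\Bigl\langle\frac d{dt}\int_{\Gamma(t)}a\cdot\hat v\Bigr\rangle=(\mathcal L_{w+u}a,\hat v)_\Gamma+(a,\hat{\dot v})_\Gamma-(\operatorname{rot}a,W\cdot\xi)_\Gamma, \tag{4.15}
$$
$$
\Bigl|\tfrac12\Bigl\langle\frac d{dt}\|v\|_t^2\Bigr\rangle-(v,\dot v)+\omega_h(v;W\cdot\xi)\Bigr|\lesssim\|v\|_*^2 . \tag{4.16}
$$

*Proof.* Use local coordinates $y$ moving with $w+u$, so that $W=\partial_tX$. Let $\alpha=(\xi\cdot\partial_1X,\ \xi\cdot\partial_2X)$, define $\dot\alpha$ in the same way from $\partial_t\xi$, and put $b=W\cdot\xi$.

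Locally $\xi=\nabla\Psi$. The Lipschitz function $\psi=\Psi\circ X$ has $\nabla_y\psi=\alpha$ and $\partial_t\psi=(\partial_t\Psi)\circ X+b$. Hence, in the sense of distributions,
$$
\partial_t\alpha=\dot\alpha+\nabla_yb . \tag{4.17}
$$
The fields $\alpha(t)$ and $\nabla_yr(t)$ are gradients of functions continuous in $t$, and they are bounded in $L^\infty\cap BV$ uniformly in $t$. By compactness they are continuous in $t$ with values in $L^2$. It therefore suffices to compute distributional time derivatives.

We have $\int_{\Gamma(t)}a\cdot\hat v=\int\alpha\wedge a^\flat$, where $a^\flat$ is the one-form of $a$. Differentiating with (4.17) and using $\int db\wedge a^\flat=-\int b\,da^\flat$ gives (4.15).

For (4.16), write $\|v\|_t^2=\int\alpha\cdot\gamma\alpha\,dy$, where $\gamma=\sqrt{\det g_h}\,g_h^{-1}$ and $g_h=(\partial_jX\cdot\partial_lX)_{jl}$. Inside a cell, $|\partial_t\gamma|\lesssim1$ by (4.4) and (4.9), and
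$$
\tfrac12\partial_t(\alpha\cdot\gamma\alpha)=\gamma\alpha\cdot(\dot\alpha+\nabla_yb)+O(|v|^2).
$$
The cells thus contribute $(v,\dot v)+(v,n_h\times\nabla_{\Gamma_h}b)+O(\|v\|^2)$.

Now consider an interface between two cells. Let $(\mu_y,\mu_t)$ be its unit normal pointing out of the plus cell, and let $[\![\cdot]\!]$ denote the plus value less the minus value. Since $\psi$ and $r$ are continuous, the jumps of their space-time gradients are normal to the interface. Hence
$$
[\![\alpha]\!]\mu_t=[\![b]\!]\mu_y,\qquad[\![\nabla_yr]\!]\mu_t=[\![\partial_tr]\!]\mu_y .
$$
With (4.4) and (4.9), the second relation gives $|[\![\gamma]\!]\mu_t|\lesssim h^{2k}|\mu_y|$. The interface part of $\frac12\partial_t(\alpha\cdot\gamma\alpha)$ therefore has density
$$
\begin{aligned}
-\tfrac12[\![\alpha\cdot\gamma\alpha]\!]\mu_t&=-\{\gamma\alpha\}\cdot[\![\alpha]\!]\mu_t-\tfrac12\alpha^+\cdot[\![\gamma]\!]\alpha^-\mu_t\\
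&=-\{\gamma\alpha\}\cdot\mu_y\,[\![b]\!]+O(h^{2k}|v^+||v^-||\mu_y|),
\end{aligned}
$$
where braces denote the mean of the two values.

By the coarea formula, $|\mu_y|$ times the interface measure equals arc length times $dt$. So the time derivative has a bounded density. The interfaces contribute $-(\{v\cdot\tau^+\},b^+-b^-)_{\mathcal E}$, with a remainder bounded by $Ch^{2k-1}\|v\|_*^2$ according to (4.1). Formula (3.3) now gives (4.16). ∎

### 4.5. The Darcy Projection

Define $Z\in\Sigma_h$ by
$$
m_h(Z,\xi)=(z,\hat v)_\Gamma\qquad\forall\xi\in\Sigma_h .
$$
This is a discrete Darcy problem in flux form. On $\Gamma_h$ put
$$
U=-\nabla_{\Gamma_h}\theta_h+n_h\times Z,\qquad\tilde u=F^{-T}u,\qquad\zeta=U-\tilde u .
$$
Then $(\tilde u,v)=(u,\hat v)_\Gamma$, so $\zeta$ is the error in the momentum. Gradients are orthogonal to $v$ and to $\hat v$, and hence
$$
(\zeta,v)=-s_h(Z,\xi)\qquad\forall\xi\in\Sigma_h . \tag{4.18}
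$$

**Lemma 4.4.** *Problem (3.4) determines $\nabla\theta_h$ uniquely, and*
$$
|Z|_s+\|\zeta\|_{1,*}+\|\hat U-u\|_{1,*}+\|U-Fu\|_*\lesssim h^{k+1}. \tag{4.19}
$$

*Proof.* The first claim follows from Lemma 4.2, since $N_h$ is connected and the right side of (3.4) vanishes on functions of time.

Let $\varsigma$ be either $z\times n$ or $\nabla_\Gamma\theta$. Both are locally surface gradients. The extension $\varsigma^e=d\pi_t^T(\varsigma\circ\pi_t)$ is curl free and satisfies $n\cdot\varsigma^e=0$ and $F^T\varsigma^e=\varsigma$.

On each element, write $\varsigma^e=\nabla\Psi$ and take the gradient of the Lagrange interpolant of $\Psi$ of degree $k+1$. Then interpolate in time with degree $k$. The potentials on two elements differ by a constant on their intersection, so the result $\mathcal I\varsigma$ lies in $\Sigma_h$. For $\varsigma=\nabla_\Gamma\theta$ it lies in $\nabla\mathcal Q_h$.

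This operator is bounded in the maximum norm on curl-free fields. It reproduces the space-time Taylor polynomial of $\varsigma^e$ of degree $k$, which is curl free. Thus
$$
|\nabla^j(\varsigma^e-(\mathcal I\varsigma)_T)|\lesssim h^{k+1-j}\quad\text{on }\Omega_T,\qquad j=0,1.
$$
Since $|n_h-n|\lesssim h^k$ and $|N_h|\lesssim h$, we obtain
$$
\|F^T\mathcal I\varsigma-\varsigma\|_{1,*}+|\mathcal I\varsigma|_s\lesssim h^{k+1}. \tag{4.20}
$$

For $\varsigma=z\times n$, the relations (4.3), (4.5) and (4.20) give
$$
m_h(Z-\mathcal I\varsigma,\xi)=(z-F^T(n_h\times\mathcal I\varsigma),\hat v)_\Gamma-s_h(\mathcal I\varsigma,\xi)\lesssim h^{k+1}\|\xi\|_m .
$$
For $\varsigma=\nabla_\Gamma\theta$, the same bounds and $-\Delta_\Gamma\theta=g$ give
$$
m_h(\nabla\theta_h-\mathcal I\varsigma,\nabla q)=(J(g\circ X-\bar g_h)-g,\ q\circ X)_\Gamma+O(h^{k+1}\|\nabla q\|_m).
$$
The first factor on the right is $O(h^{k+1})$ and has mean zero at each time. By the Poincaré inequality on $\Gamma(t)$, the whole right side is $O(h^{k+1}\|\nabla q\|_m)$.

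Both differences therefore have $m_h$-norm $O(h^{k+1})$. Now apply (4.12), noting that $\nabla_{\Gamma_h}q=-n_h\times(n_h\times\nabla q)$. Together with (4.20), (4.3) and (4.5), this yields (4.19). ∎

## 5. A Priori Error Estimates

### 5.1. Estimates for the Geometric and Consistency Errors

Let $W=W[w+u]=W[w]+Fu$ and $\delta=w_h+U-W$. The field $\delta$ is tangent to $\Gamma_h$. By (4.7), (4.19) and (4.1),
$$
\|\delta\|_*\lesssim h^{k+1},\qquad\sup|\delta|\lesssim h^k,\qquad|\delta\cdot\xi|\le|\delta||v| . \tag{5.1}
$$

The first lemma is the source of the additional half order.

**Lemma 5.1.** *The inertial residual*
$$
R_1(\xi)=(\zeta,\lambda v-\dot v)+\omega_h(U;(w_h+U)\cdot\xi)-(\operatorname{rot}u,W\cdot\xi)_\Gamma
$$
*satisfies $|R_1(\xi)|\lesssim h^k\eta(\xi)$ for all $\xi\in\Sigma_h$.*

*Proof.* Put $b=(w_h+U)\cdot\xi$. The form $\omega_h$ involves only the exterior derivative and line integrals of the one-form of its first argument. It is therefore invariant under pullback, and $\omega_h(\tilde u;b)=(\operatorname{rot}u,b)_\Gamma$. Hence
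$$
R_1(\xi)=(\zeta,\lambda v-\dot v)+\omega_h(\zeta;b)+(\operatorname{rot}u,\delta\cdot\xi)_\Gamma .
$$
By (5.1), the last term is $O(h^{k+1}\|v\|)$.

Let $\mathbf u_T=(w+u)(y_T,t_i)$. By (4.5), (4.7) and (4.19), $|w_h+U-\mathbf u_T|\lesssim h$ on $K_T$. For each spatial Lagrange node $x$ of $\mathcal Q_h$ choose an active element $T_x\ni x$, and define $\chi_h\in\mathcal Q_h$ by
$$
\chi_h(x,t)=\mathbf u_{T_x}\cdot\xi_{T_x}(x,t).
$$
Comparing nodal values gives
$$
|\chi_h-\mathbf u_T\cdot\xi_T|\lesssim\rho_T\quad\text{on }T\text{ and its active face neighbors}. \tag{5.2}
$$
So $\|b-\chi_h\|_*\lesssim\eta(\xi)$ by (4.11). Then (4.2) and (4.19) give
$$
|\omega_h(\zeta;b-\chi_h)|\lesssim h^k\eta(\xi).
$$

The function $\chi_h$ is continuous. Using (3.3) and then (4.18),
$$
(\zeta,\lambda v-\dot v)+\omega_h(\zeta;\chi_h)=(\zeta,n_h\times\xi^*)=-s_h(Z,\xi^*),
$$
where $\xi^*=\lambda\xi-\partial_t\xi-\nabla\chi_h\in\Sigma_h$.

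It remains to bound $|\xi^*|_s$. We use (5.2), inverse inequalities and $\lambda\lesssim h^{-1}$. On $T$ and its active face neighbors, $\xi^*$ differs by $O(h^{-1}\rho_T)$ from the single polynomial
$$
\lambda\xi_T-\partial_t\xi_T-\nabla(\mathbf u_T\cdot\xi_T).
$$
On $T$ we also have $|\xi^*|\lesssim h^{-2}\rho_T$. The faces of $T$ therefore contribute at most $Ch^{-1}h^3h^{-2}\rho_T^2$ to $|\xi^*|_s^2$, and the normal term at most $Ch\,h^3h^{-4}\rho_T^2$. Thus
$$
|\xi^*|_s^2\lesssim\sum_T\rho_T^2\lesssim h^{-2}\eta(\xi)^2 .
$$
Since $|Z|_s\lesssim h^{k+1}$, the proof is complete. ∎

**Lemma 5.2.** *The residuals*
$$
R_2(\xi)=A_h(U,v)+(\operatorname{div}_\Gamma D(u),\hat v)_\Gamma,\qquad R_3(\xi)=(\beta U-f,v)-(\beta u-f,\hat v)_\Gamma
$$
*satisfy*
$$
|R_2(\xi)|\lesssim h^k\bigl(\|D_hv\|+h^{-1}\eta(\xi)\bigr),\qquad|R_3(\xi)|\lesssim h^{k+1}\|v\| .
$$

*Proof.* The bound for $R_3$ follows from (4.3), (4.8), (4.19) and $\operatorname{div}_\Gamma\hat v=0$.

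For $R_2$, let $\hat{\mathcal E}$ be the preimage of $\mathcal E$ on $\Gamma$. The conormal flux of $\hat v$ is continuous, so cellwise integration by parts gives
$$
-(\operatorname{div}_\Gamma D(u),\hat v)_\Gamma=(D(u),D(\hat v))_\Gamma-(\{D(u)\},[\hat v])_{\hat{\mathcal E}} .
$$
By (4.6), (4.19) and (4.12),
$$
\|F^T(D_hU)F-D(u)\|_*\lesssim h^k,\qquad\|F^T(D_hv)F-D(\hat v)\|_*\lesssim h^k\|\xi\|_m . \tag{5.3}
$$
With (4.5), the two cell terms therefore differ by $O(h^k(\|D_hv\|+\|\xi\|_m))$.

By (4.5) again, the line elements on $\mathcal E$ and $\hat{\mathcal E}$ agree up to a relative error $O(h^{k+1})$. So do the frames $F^{-1}(\mu^\pm,\tau^\pm)$ and their counterparts on $\Gamma$. Consequently,
$$
\|\{D_hU\}-\{D(u)\}\|_*\lesssim h^k,\qquad\|[v]-[\hat v]\|_*\lesssim h^{k+1}\|v\|_* .
$$
By (4.1) and (4.12), the two edge terms differ by at most $C(h^{k-1}\eta(\xi)+h^k\|\xi\|_m)$.

Finally, $[\tilde u]=0$, so $[U]=[\zeta]$ and
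$$
|(\{D_hv\},[U])_{\mathcal E}|\lesssim h^{-1}\|D_hv\|_*\|\zeta\|_*\lesssim h^k\bigl(\|D_hv\|+h^{-1}\eta(\xi)\bigr).
$$
Since $\|\xi\|_m\lesssim h^{-1}\eta(\xi)$, the claim follows. ∎

### 5.2. A Priori Error Estimates

**Theorem 5.3.** *Let $k\ge1$ and $0\le\nu\le1$, let $(u,p)$ be a smooth solution of (2.2), and assume (3.1). There are positive constants $h_0$, $\lambda_0$ and $C$, depending only on the quantities listed at the start of Section 4, with the following property.*

*For $h\le h_0$ and $\lambda_0\le\lambda\le1/\Delta t$, the method (3.4)–(3.5) has a solution on every slab. Every solution satisfies*
$$
\max_{i\ge1}\|u(t_i)-\hat u_h^i\|_{L^2(\Gamma(t_i))}^2+\int_0^{t_*}\!\!\int_{\Gamma(t)}\Bigl(|u-\hat u_h|^2+\nu|D(u-\hat u_h)|^2\Bigr)\le Ce^{\lambda t_*}(h+\nu)h^{2k},
$$
*where $D$ is taken cellwise.*

*Proof.* **The error equation.** Apply (4.15) with $a=u$, and use (2.1) and (2.2). The pressure and $\frac12|u|^2$ drop out because $\hat v$ is divergence free. Integrating the weight by parts in time gives
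$$
\begin{aligned}
&e^{-\lambda\Delta t}(\tilde u,v)_{t_i}+\Delta t\Bigl[(\tilde u,\lambda v-\dot v)+(\operatorname{rot}u,W\cdot\xi)_\Gamma\\
&\qquad\qquad+(\beta u-2\nu\operatorname{div}_\Gamma D(u)-f,\hat v)_\Gamma\Bigr]=(\tilde u,v)_{t_{i-1}} .
\end{aligned}\tag{5.4}
$$

Put
$$
\varepsilon=\sigma_h-Z,\qquad e=n_h\times\varepsilon=u_h-U,\qquad E^i=(e+\zeta)(t_i^-)=u_h^i-\tilde u(t_i).
$$
By (4.8), there is a field $E^0$ with $\|E^0\|_{t_0}\lesssim h^{k+1}$ and $(E^0,v)_{t_0}=(u_0-\tilde u,v)_{t_0}$ for all test functions.

Subtracting (5.4), we see that (3.5) is equivalent to $\mathcal F(\varepsilon;\xi)=0$ for all $\xi\in\Sigma_h$, where
$$
\begin{aligned}
\mathcal F(\varepsilon;\xi)={}&e^{-\lambda\Delta t}(E^i,v)_{t_i}-(E^{i-1},v)_{t_{i-1}}\\
&+\Delta t\bigl[(e,(\lambda+\beta)v-\dot v)+\omega_h(e;(w_h+U)\cdot\xi)+\omega_h(u_h;e\cdot\xi)\\
&\qquad\quad+2\nu A_h(e,v)+\kappa s_h(\varepsilon,\xi)+R(\xi)\bigr]
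\end{aligned}
$$
and $R=R_1+2\nu R_2+R_3+\kappa s_h(Z,\cdot)$. Since $\kappa h^{k+1}=h^k+\nu h^{k-1}$, Lemmas 4.4, 5.1 and 5.2 give
$$
|R(\xi)|\lesssim(h+\nu)h^k\|v\|+\nu h^k\|D_hv\|+\kappa h^{k+1}|\xi|_s . \tag{5.5}
$$

**Stability.** Let $\varepsilon\in\Sigma_h$ be arbitrary and take $\xi=\varepsilon$. Then $A_h(e,e)=\|D_he\|^2$. Also $e\cdot\varepsilon=0$ pointwise, so the term $\omega_h(u_h;e\cdot\varepsilon)$ vanishes. No bound on $u_h$ is therefore required.

By (4.2), (5.1) and (4.12),
$$
|\omega_h(e;\delta\cdot\varepsilon)|\lesssim h^{k-1}\|\varepsilon\|_m^2\le\|\varepsilon\|_m^2 .
$$
Together with (4.16), this gives
$$
-(e,\dot e)+\omega_h(e;(w_h+U)\cdot\varepsilon)\ge-\tfrac12\Bigl\langle\frac d{dt}\|e\|_t^2\Bigr\rangle-C\|\varepsilon\|_m^2 .
$$
Integration by parts in time yields
$$
\Delta t\Bigl\langle\frac d{dt}\|e\|_t^2\Bigr\rangle=e^{-\lambda\Delta t}\|e\|_{t_i}^2-\|e\|_{t_{i-1}}^2+\lambda\Delta t\|e\|^2 .
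$$
At the two ends of the slab,
$$
2(E^i,e)_{t_i}-\|e\|_{t_i}^2=\|E^i\|_{t_i}^2-\|\zeta\|_{t_i}^2,\qquad\|e\|_{t_{i-1}}^2-2(E^{i-1},e)_{t_{i-1}}\ge-\|E^{i-1}\|_{t_{i-1}}^2 .
$$
Here $\|\zeta\|_{t_i}^2\lesssim h^{2k+2}\lesssim\Delta t\,h^{2k+1}$, by (4.1) and (4.19).

Apply Young's inequality to (5.5), noting that $\kappa h^{2k+2}=(h+\nu)h^{2k}$. The remaining term $C\|\varepsilon\|_m^2=C\|e\|^2+C|\varepsilon|_s^2$ is absorbed when $\lambda\ge\lambda_0$ and $\kappa\ge h_0^{-1}$ are large enough. We arrive at
$$
\begin{aligned}
2\mathcal F(\varepsilon;\varepsilon)\ge{}&e^{-\lambda\Delta t}\|E^i\|_{t_i}^2-\|E^{i-1}\|_{t_{i-1}}^2\\
&+\Delta t\bigl(\|e\|^2+\nu\|D_he\|^2+\kappa|\varepsilon|_s^2\bigr)-C\Delta t\,(h+\nu)h^{2k}.
\end{aligned}\tag{5.6}
$$

**Existence and error bound.** Given $E^{i-1}$, the right side of (5.6) is positive when $\|\varepsilon\|_m$ is large. Since $\mathcal F$ is continuous, Brouwer's theorem provides a solution on the slab.

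For any solution, the left side of (5.6) is zero. Multiplying by $e^{-\lambda t_{i-1}}$ and summing over the slabs gives
$$
\max_i\|E^i\|_{t_i}^2+\sum_i\Delta t\bigl(\|\varepsilon\|_m^2+\nu\|D_he\|^2\bigr)\lesssim e^{\lambda t_*}(h+\nu)h^{2k}.
$$
The time weights lie between $e^{-1}$ and $1$. The theorem now follows from $\hat u_h-u=\hat e+(\hat U-u)$, the bounds (4.19) and (5.3), and $\hat{\tilde u}=u+O(h^{k+1})$. ∎

**Remark 5.4.** The threshold $\lambda_0$ does not depend on $h$, $\nu$ or $p$, but it does depend on a bound for $u$. If no such bound is known, one may take $\lambda=\log\log(1/h)$. The estimate then holds for small $h$, with $e^{\lambda t_*}=(\log(1/h))^{t_*}$.

We finish with the steady Darcy–Stokes problem on a fixed surface,
$$
u-2\nu P\operatorname{div}_\Gamma D(u)+\nabla_\Gamma p=Pf,\qquad\operatorname{div}_\Gamma u=g . \tag{5.7}
$$
All data and spaces are now taken independent of time. We keep (3.4), and replace (3.5) by
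$$
(u_h,v)+2\nu A_h(u_h,v)+(1+\nu h^{-2})s_h(\sigma_h,\xi)=(f,v)\qquad\forall\xi\in\Sigma_h . \tag{5.8}
$$

**Theorem 5.5.** *Let $(u,p)$ be a smooth solution of (5.7), with $0\le\nu\le1$. For small $h$, problem (5.8) has a unique solution, and*
$$
\|u-\hat u_h\|_\Gamma+\nu^{1/2}\|D(u-\hat u_h)\|_\Gamma\lesssim(h+\nu^{1/2})h^k .
$$

*Proof.* Lemmas 4.1, 4.2, 4.4 and 5.2 hold with the same proofs for time-independent functions, and the last does not use the equation. The left side of (5.8) is coercive in $\sigma_h$, so there is a unique solution.

Let $\varepsilon=\sigma_h-Z$ and $e=n_h\times\varepsilon$. By (4.18) and (5.7),
$$
\|\varepsilon\|_m^2+2\nu\|D_he\|^2+\nu h^{-2}|\varepsilon|_s^2=(f,e)-(f,\hat e)_\Gamma-2\nu R_2(\varepsilon)-\nu h^{-2}s_h(Z,\varepsilon).
$$
By (4.8), (4.19) and Lemma 5.2, the right side is bounded by a constant times
$$
h^{k+1}\|e\|+\nu h^k\bigl(\|D_he\|+\|e\|+h^{-1}|\varepsilon|_s\bigr).
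$$
Young's inequality, (4.19) and (5.3) complete the proof. ∎
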